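# Exact results on the asymmetry of potential-step transients in lattice-gas models of electrochemical adsorption

Claude

*Autonomous unpublished manuscript*

## Abstract

Dynamic Monte Carlo simulations of Cu underpotential deposition (UPD) with sulfate on Au(111) give a current spike and a second maximum for one direction of a potential step, and a monotone current for the other. We derive this asymmetry analytically. For an immobile adsorbate with attractive interactions, we find the exact coupling at which a current maximum first becomes possible. On the triangular lattice, we prove the asymmetry for any diffusion rate at all temperatures below 2.71 times the critical temperature. For a mobile adlayer with any number of species and arbitrary finite-range interactions, we obtain the transient for shallow steps across a first-order transition in closed form. The forward and reverse profiles are time reversals of each other, and an explicit criterion decides which has the maximum.

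## 1. Introduction

Rikvold, Brown, Novotny and Wieckowski [1] simulated potential steps in a two-component lattice-gas model of Cu and sulfate on Au(111). Their main new result was qualitative agreement with an asymmetry measured by Hölzle et al. [2]. Steps that remove the mixed adlayer give a spike followed by a second maximum, while steps that form it give a decreasing current. Brown et al. [3] refined the model. They found that different microscopic paths give similar profiles, and they left open what controls the behavior. Frank and Rikvold [4] simulated the effect of lateral diffusion for a single adsorbate.

Analytical work has relied on mean-field rate equations and nucleation-and-growth models [5]. Rigorous metastability theory determines the exponential order of the lifetime of the initial phase [6]. We know of no earlier exact criterion for a current maximum in a two-dimensional lattice gas, and of no proof of the asymmetry.

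Section 2 defines the models. In Sec. 3 we treat the full master equation for one adsorbate. We obtain a necessary and sufficient condition for all transients to be monotone (Theorem 1) and prove the asymmetry at any diffusion rate (Theorem 2). In Sec. 4 we solve the multicomponent problem for fast diffusion and shallow steps (Theorem 3) and apply the solution to Cu UPD.

## 2. Lattice-gas model and dynamics

We use a periodic $L\times L$ lattice of $N$ equivalent sites, with $L$ large compared with the interaction range. Each site is empty or holds one particle. With energies in units of $RT$,

$$\mathcal H=U(c)-\sum_{X}\mu_X n_X,\qquad \mu_X=\mu_X^0-\frac{z_XFE}{RT}. \tag{1}$$

Here $n_X=N\Theta_X$ is the number of particles of species $X$, $z_X$ is its electrovalence, and $E$ is the electrode potential. The interaction $U$ is translation invariant and has finite range. It may forbid configurations, provided that removing a particle is always allowed.

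Let $\delta U$ be the change in $U$ when $X$ is inserted at site $i$. An allowed insertion and its reverse have the rates

$$A_i^X=k_Xe^{\alpha\mu_X-\gamma\,\delta U},\qquad D_i^X=A_i^Xe^{-\mu_X+\delta U}, \tag{2}$$

with $0<\alpha\le1$ and $0\le\gamma\le1$. The adsorption barrier of Ref. [1] contains no lateral interactions, which corresponds to $\gamma=0$. References [3,4] use $\gamma=\alpha=1/2$. Lateral hops, when present, may have any local, translation-invariant, potential-independent rates that obey detailed balance. We write $\mathcal L$ for the generator of the process.

The system starts in equilibrium at $\mu^{\rm in}$, and the potentials are set to $\mu$ at $t=0$. Put $u_X=-z_X$ for a positive-going step and $u_X=z_X$ for a negative-going step. The current per site, in units of $e$ and counted in the direction of the step, is

$$I(t)=\frac{d}{dt}\sum_Xu_X\langle\Theta_X\rangle_t . \tag{3}$$

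We call a transient *two-peaked* if there are times $0<t_1<t_2<t_3$ with $I(t_1)<I(0)$ and $I(t_2)>\max\{I(t_1),I(t_3)\}$. For finite $L$ we have $I(t)\to0$, so $t_3$ exists whenever $I(t_2)>0$.

## 3. Current transients for a single adsorbate

Take one species with $|z|=1$ and $U=-\sum_{i<j}\phi_{ij}c_ic_j$, where $c_i\in\{0,1\}$ and the $\phi_{ij}\ge0$ are not all zero. Set $h_i=\sum_j\phi_{ij}c_j$ and $\Phi=\sum_j\phi_{ij}$. Then

$$A_i=ae^{\gamma h_i},\qquad D_i=de^{-(1-\gamma)h_i},\qquad a=ke^{\alpha\mu},\quad d=ae^{-\mu}.$$

Exchanging particles and vacancies gives a model of the same form, with

$$\gamma\to1-\gamma,\qquad \mu\to-\mu-\Phi . \tag{4}$$

Let $\nabla_ig=g|_{c_i=1}-g|_{c_i=0}$, and let

$$J=\mathcal Ln=\sum_i[(1-c_i)A_i-c_iD_i].$$

Then $NI=\pm\langle J\rangle_t$, with the upper sign for adsorption steps. Hops leave the initial distribution invariant. Pairing each adsorption with its reverse therefore gives, for any function $g$,

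$$\langle\mathcal Lg\rangle_{\rm in}=(1-e^{\mu^{\rm in}-\mu})\sum_i\langle(1-c_i)A_i\nabla_ig\rangle_{\rm in}. \tag{5}$$

### 3.1 The threshold for a current maximum

Define

$$K(\gamma)=\sum_j\left(e^{\gamma\phi_{ij}}-1\right). \tag{6}$$

**Theorem 1.** *The following statements hold, with bounds on the potentials that do not depend on $L$.*

*(a) Without hops, if $K(\gamma)\le1$ and $K(1-\gamma)\le1$, every step has $I'(t)<0$ for all $t\ge0$.*

*(b) Without hops, if $K(\gamma)\le1$, the same holds for every step that ends at sufficiently large $\mu$.*

*(c) With any hop rates, if $e^{-\mu}<K(\gamma)-1$, an adsorption step from sufficiently low $\mu^{\rm in}$ to $\mu$ has $I'(0)>0$, and hence a maximum at a positive time.*

*The statements for desorption follow from Eq. (4).*

Thus, without hops, **all transients are monotone if and only if $\max\{K(\gamma),K(1-\gamma)\}\le1$.**

The difficulty is to control the current at all times. We do so by grouping terms on two-site squares of configuration space, in the spirit of the Bochner-type identities used for spectral gaps [7].

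*Proof.* Suppose first that there are no hops. Let $\pi$ be the final equilibrium distribution and $f_t\pi$ the distribution at time $t$. Detailed balance gives $f_t=e^{t\mathcal L}f_0$, where $f_0\propto e^{(\mu^{\rm in}-\mu)n}$.

Since $A_i$ increases and $D_i$ decreases with the occupation of other sites, $e^{t\mathcal L}$ preserves monotone functions [8]. Put $\psi=-f_t$ for adsorption and $\psi=f_t$ for desorption. Then $\nabla_i\psi\ge0$, and $\psi$ is not constant because $e^{t\mathcal L}$ is injective. Detailed balance also gives

$$NI'(t)=\sum_i\sum_{c:\,c_i=0}\pi(c)A_i\,\nabla_i\psi\,\nabla_iJ . \tag{7}$$

Consider an interacting pair $i,j$ with all other sites fixed. Let $a_i,d_i,a_j,d_j$ be the rates when the other member of the pair is empty, and put

$$s=e^{\gamma\phi_{ij}},\qquad r=e^{-(1-\gamma)\phi_{ij}}.$$

Then

$$\nabla_iJ=-(A_i+D_i)+\sum_jT_{ij},\qquad T_{ij}=(1-c_j)(s-1)a_j+c_j(1-r)d_j .$$

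Choose symmetric weights $\lambda_{ij}>0$ on the interacting pairs, with $\sum_j\lambda_{ij}\le1$. Equation (7) implies

$$-NI'\ge\sum_{i,j}\sum_{c:\,c_i=0}\pi(c)A_i\nabla_i\psi\,\big[\lambda_{ij}(A_i+D_i)-T_{ij}\big]. \tag{8}$$

Collect the four terms that belong to one unordered pair and one configuration of the other sites. Label the states of the pair by $c_ic_j$, and write $\lambda=\lambda_{ij}$. After division by $\pi_{00}a_ia_j$, these terms are

$$\omega_i^0(\psi_{10}-\psi_{00})+\omega_j^0(\psi_{01}-\psi_{00})+\omega_i^1(\psi_{11}-\psi_{01})+\omega_j^1(\psi_{11}-\psi_{10}), \tag{9}$$

where

$$\omega_i^0=\lambda\frac{a_i+d_i}{a_j}-(s-1),\qquad \omega_i^1=s\left[\lambda\frac{sa_i+rd_i}{d_j}-(1-r)\right],$$

and similarly with $i\leftrightarrow j$.

An increasing function on this square is a constant plus a nonnegative combination of the indicators of

$$\{10,01,11\},\quad\{11\},\quad\{10,11\},\quad\{01,11\}.$$

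On these indicators, expression (9) takes the values

$$\omega_i^0+\omega_j^0,\qquad\omega_i^1+\omega_j^1,\qquad\omega_i^0+\omega_i^1,\qquad\omega_j^0+\omega_j^1. \tag{10}$$

If all four are positive, then $I'(t)<0$, since $\psi$ is nonconstant on at least one square.

(a) Let $\gamma_*=\max(\gamma,1-\gamma)$ and $\lambda_{ij}=e^{\gamma_*\phi_{ij}}-1$. Then $\lambda\ge s-1$ and $\lambda\ge r^{-1}-1$. Using $x+x^{-1}\ge2$, we find

$$\omega_i^0+\omega_j^0>2[\lambda-(s-1)]\ge0,\qquad \omega_i^1+\omega_j^1>2sr[\lambda-(r^{-1}-1)]\ge0 .$$

For the third sum,

$$\frac{\omega_i^0+\omega_i^1}{\lambda}\ge\left(\frac{a_i}{a_j}+sr\frac{d_i}{d_j}\right)+\left(\frac{d_i}{a_j}+s^2\frac{a_i}{d_j}\right)-(1+sr).$$

Let $\delta=h_i-h_j$, evaluated with both sites empty. The first parenthesis equals $e^{\gamma\delta}+sr\,e^{-(1-\gamma)\delta}$, which is at least $\min(1,sr)$ for either sign of $\delta$. By the arithmetic-geometric mean inequality, the second is at least $2se^{(\gamma-1/2)\delta}$. Moreover,

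$$|(\gamma-\tfrac12)\delta|\le\tfrac12\gamma_*\Phi\le\tfrac12K(\gamma_*)\le\tfrac12 .$$

The second parenthesis is therefore at least $2se^{-1/2}>s\ge\max(1,sr)$. Together the two parentheses exceed $1+sr$, so the third sum is positive. The fourth follows by symmetry.

(b) Take $\lambda_{ij}=e^{\gamma\phi_{ij}}-1$ if $\gamma>0$, and equal weights with sum one if $\gamma=0$. As before, $\omega_i^0+\omega_j^0>0$. We have $\omega_i^0>-s$ and, since $a_i/d_j\ge e^\mu$, also $\omega_i^1>s(\lambda e^\mu-1)$. All the sums in (10) are therefore positive once $e^\mu\min\lambda_{ij}\ge2$.

(c) Apply Eq. (5) with $g=J$, and let $\mu^{\rm in}\to-\infty$. Each site is occupied with probability at most $e^{\mu^{\rm in}+\Phi}$. Hence, uniformly in $L$,

$$I'(0)\to a\,\nabla_iJ(\text{empty lattice})=a^2\,[K(\gamma)-1-e^{-\mu}]>0.\qquad\blacksquare$$

For $\gamma\le1/2$ and no hops, the theorem distinguishes three regimes.

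| Couplings | Behavior |
|---|---|
| $K(1-\gamma)\le1$ | Every transient is monotone. |
| $K(\gamma)\le1<K(1-\gamma)$ | Deep desorption steps have a maximum, and deep adsorption steps are monotone. |
| $K(\gamma)>1$ | Maxima occur in both directions. |

The asymmetric regime is absent for $\gamma=1/2$. For $\gamma=0$ it extends to zero temperature. In that case the mean-field equation $\dot\Theta=a(1-\Theta)-d\,\Theta e^{-\Phi\Theta}$ allows a rising current when $\Phi>1$, which is the first-order approximation to the exact condition $K(1)>1$.

### 3.2 Spike and second maximum at any diffusion rate

**Theorem 2.** *Take the triangular lattice with nearest-neighbor attraction $\phi$, the barriers of Ref. [1] ($\gamma=0$), and any fixed hop rates.*

*(a) Every adsorption step that ends at sufficiently large $\mu$ has $I'(t)<0$ for all $t\ge0$.*

*(b) If $e^\phi>3/2$, there is an open interval of final potentials $\mu_-$ such that desorption steps to $\mu_-$ from sufficiently large $\mu^{\rm in}$ are two-peaked.*

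*The bounds do not depend on $L$. In particular, for $e^\phi>3/2$ there are potentials $\mu_-<\mu_+$ such that the step $\mu_+\to\mu_-$ is two-peaked and the step $\mu_-\to\mu_+$ is strictly decreasing.*

*Proof.* (a) Hops can destroy the monotonicity used above, so we need a different argument. Put $v_i=1-c_i$ and $v_S=\prod_{i\in S}v_i$. Then

$$\mathcal Lv_S=-a|S|v_S+\sum_T\beta_{ST}v_T ,$$

where $\beta$ describes desorption and hops. Only $O(|S|)$ moves affect $v_S$. Each replaces it by a monomial of no higher degree, at a rate that is a polynomial in a bounded number of variables. Since $d\le k$ for $\mu\ge0$, there is a constant $C$, independent of $L$ and of $\mu\ge0$, such that

$$\sum_T|\beta_{ST}|\le C|S|,\qquad\sum_T|T|\,|\beta_{ST}|\le C|S|^2 .$$

Expand $g_t=e^{t\mathcal L}J=\sum_S\hat g_Sv_S$. By translation invariance, all single-site coefficients have a common value $p(t)$. Define

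$$W=\frac1N\sum_{|S|\ge2}|S|\,|\hat g_S|,\qquad W_2=\frac1N\sum_{|S|\ge2}|S|^2|\hat g_S|\ge2W.$$

For $a\ge C$, the equation $\dot g_t=\mathcal Lg_t$ gives, almost everywhere in $t$,

$$\dot p\ge-ap-C(|p|+W),$$

$$\dot W\le-aW_2+C(|p|+W_2)\le-2(a-C)W+C|p| .$$

Let $Z=p-2W$ and take $a\ge11C/2$. As long as $Z>0$,

$$\dot Z\ge-(a+\tfrac72C)p+4(a-C)W\ge-2(a-C)Z .$$

Since $J=a\sum_iv_i-\sum_ic_iD_i$, we have $Z(0)=a-O(1)$, which is positive for large $\mu$. Thus $Z$ stays positive, and $\nabla_ig_t\le-p+W<0$ at all times. Equation (5) then gives $NI'(t)=\langle\mathcal Lg_t\rangle_{\rm in}<0$.

(b) We use a short-time expansion, a standard tool for cooperative adsorption [9]. Put $\kappa=e^\phi-1$ and $b=de^{-6\phi}$. Writing $j\sim i$ for nearest neighbors,

$$-J=\sum_i\Big[b(1-v_i)\prod_{j\sim i}(1+\kappa v_j)-av_i\Big]=Nb+\chi\sum_iv_i+\sum_{i<j}\chi_{ij}v_iv_j+\cdots .$$

The coefficients are

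$$\chi=(6\kappa-1)b-a,\qquad\chi_{ij}=b\kappa^2\nu_{ij}-2b\kappa\,\mathbf 1_{j\sim i},$$

where $\nu_{ij}$ counts the common neighbors of $i$ and $j$.

Start from the full lattice. Then $I(0)=b$ and $I'(0)=b\chi$. Moving a single vacancy does not change $J$, so hops do not contribute to $I''(0)$. A second vacancy is created next to the first at rate $b(1+\kappa)$, and elsewhere at rate $b$. Using $\sum_{j\ne i}\nu_{ij}=30$ and $\sum_{j\sim i}\nu_{ij}=12$, we obtain

$$I''(0)=b\chi^2+b^2\sum_{j\ne i}(1+\kappa\mathbf 1_{j\sim i})\chi_{ij}=b\chi^2+6b^3\kappa(2\kappa-1)(\kappa+2). \tag{11}$$

Suppose that $\kappa>1/2$, and let $\mu_1$ be the potential at which $\chi=0$. Near $\mu_1$, Eq. (11) exceeds $2c_0$ for some $c_0>0$. Every derivative of $I$ is the mean of a bounded local function. Hence $|I'''|\le C_0$, uniformly in $t$, $L$ and the initial state.

Put $t_2=c_0/C_0$, and choose $\mu_-$ slightly above $\mu_1$, so that $-c_0t_2/6<b\chi<0$. As $\mu^{\rm in}\to\infty$, the initial derivatives converge to their full-lattice values, uniformly in $L$. For large $\mu^{\rm in}$ we therefore have

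$$-c_0t_2/3<I'(0)<0,\qquad I''(0)\ge c_0 .$$

The current thus decreases at first, while Taylor's theorem gives

$$I(t_2)-I(0)\ge I'(0)t_2+\tfrac13c_0t_2^2>0.\qquad\blacksquare$$

The critical point of this model is at $e^\phi=3$ [10]. Current maxima therefore occur up to $T/T_c=\ln3/\ln(7/6)\approx7.13$. The two-peaked shape occurs at least up to $T/T_c=\ln3/\ln(3/2)\approx2.71$, although the dip constructed here may be shallow.

Below $T_c$ these steps cross the first-order transition, because $e^{\mu_1}=(6\kappa-1)(1+\kappa)^{-6}$ is less than the coexistence value $(1+\kappa)^{-3}$. Above $T_c$ the same shapes occur with no transition at all.

## 4. Coadsorption in a mobile adlayer

### 4.1 Rate equations

We return to the general Hamiltonian (1). In this section, diffusion is fast enough to keep the adlayer in internal equilibrium at its instantaneous coverages, and this limit is taken before $L\to\infty$. The resulting quasi-equilibrium description is standard [11], and we take it as the definition of a mobile adlayer. It involves no mean-field approximation.

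At time $t$ the adlayer is in a translation-invariant Gibbs state with coverages $\Theta(t)$ and internal chemical potentials $m(t)$. Let $w_X>0$ be the mean adsorption rate per site in this state. Inserting $X$ multiplies the Gibbs weight by $e^{m_X-\delta U}$. By Eq. (2), the mean desorption rate is therefore $w_Xe^{m_X-\mu_X}$, and

$$\frac{d\Theta_X}{dt}=w_X\left(1-e^{m_X-\mu_X}\right). \tag{12}$$

If several Gibbs states share the same coverages, our results hold for every absolutely continuous solution of Eq. (12).

We use the following equilibrium facts [12]. The translation-invariant Gibbs states at $m$ are the states that attain the pressure $P(m)$ in the variational principle. Their coverages form the subdifferential $\partial P(m)$. They form a weakly compact set, and limits of such states, taken as $m$ converges, are again Gibbs states.

If $\Theta$ belongs to both $\partial P(m)$ and $\partial P(m')$, the variational principle gives a common Gibbs state. The ratio of its mean desorption and adsorption rates then forces $m=m'$. Hence the convex free energy $f$, the Legendre transform of $P$, is continuously differentiable in the interior of its domain, and $m=\nabla f(\Theta)$.

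We describe an ordinary first-order transition at $\mu^c$ by the following hypothesis.

**(H)** *The pairs $(\Theta,w)$ of the translation-invariant Gibbs states at $\mu^c$ form a line segment,*

$$\Theta(x)=\Theta^0+x\,\Delta\Theta,\qquad w(x)=(1-x)w^0+xw^1,\qquad0\le x\le1,$$

*and the charge jump $\Delta q=u\cdot\Delta\Theta$ is positive.*

This is the lever rule for two coexisting phases, with $x$ the fraction of the new phase. Symmetry-related structures, such as the three $(\sqrt3\times\sqrt3)$ domains, count as one phase.

### 4.2 The transient for a shallow step

Step from $\mu^c-\eta\varepsilon u$ to $\mu^c+\varepsilon u$, with $\eta>0$ fixed. Here $\varepsilon=F|\Delta E|/RT$, and $\Delta E$ is the distance of the final potential past the transition. Define

$$\rho(x)=\sum_X\frac{(\Delta\Theta_X)^2}{w_X(x)}. \tag{13}$$

The species contribute like resistors in series, as they do in the growth of binary nuclei [13]. Define $x(\tau)$ by

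$$\Delta q\,\tau=\int_0^x\rho(x')\,dx'=\sum_X\frac{(\Delta\Theta_X)^2}{w_X^1-w_X^0}\ln\frac{w_X(x)}{w_X^0}, \tag{14}$$

where terms with $w_X^1=w_X^0$ are understood as limits. Let $\tau_*$ be the time at which $x$ reaches 1, and set $x=1$ thereafter.

**Theorem 3.** *Assume (H), and let $\varepsilon\to0$.*

*(a) On bounded intervals of $\tau=\varepsilon t$, the coverages converge uniformly to $\Theta^0+x(\tau)\Delta\Theta$, and $I/\varepsilon$ converges in $L^2$ to*

$$j(\tau)=\frac{(\Delta q)^2}{\rho(x(\tau))}\quad(\tau<\tau_*),\qquad j(\tau)=0\quad(\tau>\tau_*). \tag{15}$$

*(b) There is an initial spike:*

$$I(0)/\varepsilon\to(1+\eta)\sum_Xu_X^2w_X^0>j(0^+).$$

*(c) The step in the opposite direction has the profile $j_{\rm rev}(\tau)=j(\tau_*-\tau)$ for $0<\tau<\tau_*$.*

*Proof.* We use the energy-dissipation method for limits of gradient flows [14]. Put

$$G(\Theta)=f(\Theta)-\mu^c\cdot\Theta+P(\mu^c).$$

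This function is convex, lower semicontinuous and nonnegative. It vanishes exactly on the coexistence segment.

Set $Y=\nabla G/\varepsilon=(m-\mu^c)/\varepsilon$. With dots now denoting $d/d\tau$, Eq. (12) becomes

$$\dot\Theta=M(u-Y),\qquad M_X=w_X\frac{1-e^{-\xi_X}}{\xi_X},\qquad\xi=\varepsilon(u-Y),$$

where $M$ is a positive diagonal matrix. The chain rule gives

$$\int_0^{\tau_1}\dot\Theta\cdot M^{-1}\dot\Theta\,d\tau+\frac{G(\Theta(\tau_1))}{\varepsilon}=u\cdot[\Theta(\tau_1)-\Theta^{\rm in}]+\frac{G(\Theta^{\rm in})}{\varepsilon}. \tag{16}$$

*Initial state.* Every limit point of $\Theta^{\rm in}$ lies on the segment. Convexity gives

$$0\le G(\Theta^{\rm in})\le-\eta\varepsilon\,u\cdot(\Theta^{\rm in}-\Theta^0).$$

Since $\Delta q>0$, it follows that $\Theta^{\rm in}\to\Theta^0$ and $G(\Theta^{\rm in})/\varepsilon\to0$.

*Compactness.* Equation (16) gives $G=O(\varepsilon)$ uniformly in time, so $\Theta$ approaches the segment uniformly. Hence $m\to\mu^c$ and $\xi\to0$ uniformly. By compactness of the Gibbs states and (H), the pair $(\Theta,w)$ approaches the segment in (H) uniformly. Thus $M$ is bounded above and below, and Eq. (16) bounds $\dot\Theta$ and $Y$ in $L^2(0,\tau_1)$.

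Along a subsequence, we therefore have the uniform limits

$$\Theta\to\Theta^0+\bar x(\tau)\Delta\Theta,\qquad M_X\to w_X(\bar x(\tau)),$$

together with weak convergence of $\dot\Theta$ and of $Y$. Call the weak limit of the latter $\bar Y$. The function $\bar x$ is absolutely continuous, $\bar x(0)=0$, and

$$\dot{\bar x}\,\Delta\Theta_X=w_X(\bar x)(u_X-\bar Y_X).$$

Multiplying by $\Delta\Theta_X/w_X$ and summing over $X$ gives

$$\rho(\bar x)\dot{\bar x}=\Delta q-\Lambda,\qquad\Lambda=\bar Y\cdot\Delta\Theta. \tag{17}$$

*Identification of the limit.* For every $\Theta'$ on the segment, convexity gives $Y\cdot(\Theta'-\Theta)\le0$. Taking the two endpoints and passing to the limit, we obtain

$$\Lambda\bar x\ge0,\qquad\Lambda(1-\bar x)\le0$$

almost everywhere. So $\Lambda=0$ where $0<\bar x<1$, and $\Lambda\le0$ where $\bar x=0$.

On the set where $\bar x=0$, we have $\dot{\bar x}=0$ almost everywhere. There Eq. (17) would give $\Lambda=\Delta q>0$, so this set has measure zero. Consequently $\rho\dot{\bar x}=\Delta q$ almost everywhere on $\{\bar x<1\}$, and $\dot{\bar x}=0$ almost everywhere on $\{\bar x=1\}$. The unique solution is Eq. (14), so the whole family converges.

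*Convergence of the current.* Equation (16) now implies

$$\limsup\int_0^{\tau_1}\dot\Theta\cdot M^{-1}\dot\Theta\,d\tau\le\Delta q\,x(\tau_1)=\int_0^{\tau_1}\rho\,\dot x^2\,d\tau .$$

The right-hand side is the squared weighted norm of the weak limit $\dot x\,\Delta\Theta$. The convergence of $\dot\Theta$ is therefore strong. Since $I/\varepsilon=u\cdot\dot\Theta$, this proves (a).

At $t=0$ we have $Y=-\eta u$, which gives the limit in (b). The inequality in (b) follows from the Cauchy–Schwarz bound $(\Delta q)^2\le\rho(0)\sum_Xu_X^2w_X^0$.

Reversing the step leaves $\Delta q$ unchanged and replaces $\rho(x)$ by $\rho(1-x)$. This proves (c). $\blacksquare$

**Corollary.** *The profile $j$ has a rising part if and only if*

$$\sum_X(\Delta\Theta_X)^2\,\frac{w_X^1-w_X^0}{(w_X^0)^2}>0. \tag{18}$$

*In that case the transient is two-peaked for all sufficiently small $\varepsilon$. If $w_X^1>w_X^0$ for every species, then on $(0,\tau_*)$ the profile $j$ is strictly increasing and $j_{\rm rev}$ is strictly decreasing.*

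*Proof.* The left side of (18) is $-\rho'(0)$. Since $\rho$ is convex, it decreases somewhere if and only if $\rho'(0)<0$. In that case $j$ rises on an initial interval, starting below the spike, and it vanishes after $\tau_*$. Convergence in $L^2$ then supplies the three times required in Sec. 2. The last statement follows from Eqs. (13) and (15). $\blacksquare$

### 4.3 UPD of Cu with sulfate on Au(111)

In the model of Refs. [1,15,16], copper (C) and sulfate (S) share a triangular lattice, and neighboring sulfates are forbidden. As in Ref. [1], we neglect second-layer sulfate. A positive-going step takes the mixed $(\sqrt3\times\sqrt3)$ phase to the low-coverage phase. For the ideal coverages, with $z_{\rm C}\approx1.7$ and $z_{\rm S}\approx-1.1$, the charge jump is $\Delta q\approx0.77>0$.

With the barriers of Ref. [1], we have $w_X=k_Xe^{\alpha\mu_X}V_X$, where $V_X$ is the fraction of sites open to species $X$. A copper atom blocks one site. A sulfate blocks one site for copper and at most seven for sulfate. Therefore

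$$1-\Theta_{\rm C}-7\Theta_{\rm S}\le V_{\rm S}\le V_{\rm C}=1-\Theta_{\rm C}-\Theta_{\rm S}.$$

Both $w_{\rm C}$ and $w_{\rm S}$ are thus larger in the low-coverage phase whenever

$$\Theta_{\rm C}^{\rm low}+7\Theta_{\rm S}^{\rm low}<\Theta_{\rm C}^{\rm mix}+\Theta_{\rm S}^{\rm mix}. \tag{19}$$

For the ideal structures, this condition reads $0<1$.

Under (H) and (19), the corollary gives the asymmetry of Refs. [1,2]: **shallow positive-going steps are two-peaked, while the limiting profile for negative-going steps decreases monotonically.** This holds for all values of the finite interactions and of the rate constants $k_{\rm C},k_{\rm S}$.

The maximum of the limiting current occurs at $t_*=\tau_*/\varepsilon\propto|\Delta E|^{-1}$, and its height is proportional to $|\Delta E|$. Larger steps thus give earlier and higher maxima, which is the trend reported in Refs. [1–3]. The rise during desorption comes from the growing open area, on which both species exchange faster with the solution. Exchange through a dilute coexisting phase also underlies models of zero-order thermal desorption [17].

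The hypotheses can be verified in a simple version of the model. Keep only the sulfate exclusion and a nearest-neighbor Cu–sulfate attraction $\phi$. The Hamiltonian is then a sum over elementary triangles. A triangle with $l$ copper atoms and $\sigma\in\{0,1\}$ sulfates has energy

$$-\tfrac16(\mu_{\rm C}\,l+\mu_{\rm S}\,\sigma)-\tfrac12\phi\,l\sigma.$$

On the line $2\mu_{\rm C}+\mu_{\rm S}+6\phi=0$ with $\mu_{\rm C},\mu_{\rm S}<0$, this energy vanishes for $(l,\sigma)=(0,0)$ and $(2,1)$. It is positive for every other allowed triangle. Two zero-energy triangles that share an edge must be of the same type. The ground states are therefore the empty lattice and the three mixed structures, and the Peierls condition holds.

Pirogov–Sinai theory [18] then gives a coexistence line at low temperature. On it, every translation-invariant Gibbs state is a mixture of small perturbations of these ground states, with equal weights on the three mixed structures. This yields both (H) and (19).

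## 5. Conclusions

We have derived the asymmetry that was found numerically in Ref. [1] and identified quantities that control it. For a single immobile adsorbate, these are the sums $K(\gamma)$ and $K(1-\gamma)$, each with the exact threshold 1. On the triangular lattice, the asymmetry occurs at any diffusion rate, both below and well above the critical temperature. A second maximum therefore does not by itself establish nucleation and growth, or even a phase transition.

For a mobile multicomponent adlayer, the controlling quantities are the equilibrium exchange rates of the two phases. They determine the shallow-step profile through Eqs. (13)–(15). The mirror relation between the two step directions can be tested without fitting any interactions.

The results for the two-component model have limits. They concern fast diffusion and shallow steps, and monotonicity is proved only for the limiting profile. For the fitted room-temperature interactions of Ref. [16], conditions (H) and (19) remain assumptions about equilibrium. We have not treated that model at the finite hop rates and step sizes of Ref. [1], where nucleation barriers and domain walls matter.
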